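# Dirty double-Weyl semimetals: Instability, BCS scaling and the ballistic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean density of states of a three-dimensional double-Weyl semimetal with random charge impurities, in the lattice model of Bera, Sau and Roy. The on-site energies are uniform in $[-W/2,W/2]$. We prove that (i) the density of states at the node is positive for every $W>0$, (ii) at weak disorder its logarithm is of order $-1/W^2$, and (iii) the clean law $\varrho(E)\propto|E|$ survives, in integrated form, down to energies $e^{-c/W^2}$. This excludes both a finite threshold for the onset of the density of states and the fitted form $e^{-\lambda/W}$. The proof controls the Green function over a number of scales proportional to $1/W^2$. It uses no replicas or truncated diagram series, and it keeps inter-node scattering.

*Introduction*: Fourfold rotation symmetry can bind two Berry monopoles into a double-Weyl node [1]. The dispersion is then linear along the rotation axis and quadratic across it, and the clean density of states vanishes as $|E|$. Bera, Sau and Roy [2] argued that weak disorder leaves an ordinary Weyl semimetal (WSM) intact, but gives a double-WSM a finite mean density of states (MDOS) at the node. The first assertion has since been revised. Rare regions produce an exponentially small MDOS at a node of unit charge [3], and a recent instanton calculation supplies the prefactor [4]; see Ref. [5] for a review.

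The second assertion has rested on approximations and numerics. One-loop renormalization and the self-consistent Born approximation predict a BCS-like scale $e^{-A/\Delta}$, where $\Delta\propto W^2$ is the disorder variance [2,6]. The data of Ref. [2] were instead fitted to $e^{-\lambda/W}$, and transfer-matrix results suggested a finite critical disorder [7]. Sbierski *et al.* [8] supported the instability through transport simulations, but found both Born and numerical calculations of the MDOS inconclusive. Related rigorous work treats a hierarchical model of ordinary Weyl nodes [9] and the weakly coupled four-dimensional Anderson model [10], where disorder is also marginal. We know of no earlier controlled estimate of the size of the MDOS at a disordered double-Weyl node.

Our central results are: (i) The MDOS at the node is positive for every $W>0$. (ii) It obeys upper and lower bounds of the BCS form in $1/W^2$. (iii) Above an energy of the same form, the number of states follows the clean law with an explicit error.

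*Model*: On the cubic lattice let $H=H_0+WV$, where the $V_x$ are independent and uniform in $[-\frac12,\frac12]$, and

$$H_0(k)=(\cos k_1-\cos k_2)\sigma_1+\sin k_1\sin k_2\,\sigma_2+(t\cos k_3+2-\cos k_1-\cos k_2)\sigma_3 . \tag{1}$$

We fix $0<t\le1$. After shifting $k_\perp=(k_1,k_2)$ by $(\frac\pi2,\frac\pi2)$, this is the model of Ref. [2], where $t=\frac12$ and $t=1$ both appear.

We also need the clean Hamiltonians $H_\mu=H_0+\mu\sigma_3$, $|\mu|\le t/2$, with bands $\pm\varepsilon_\mu(k)$. Their only nodes are $(0,0,\pm\kappa)$, where $t\cos\kappa=-\mu$. Near them $\varepsilon_\mu\asymp|k_\perp|^2+|k_3\mp\kappa|$. The first two coefficients in Eq. (1) have squared sum $\frac14|k_\perp|^4[1+O(|k_\perp|^2)]$. Using the coefficient of $\sigma_3$ as an integration variable, the number of clean states per site in $[-E,E]$ is

$$n_\mu^{\rm c}(E)=\frac{E^2}{2\pi t}\,[1+O(E+|\mu|)]. \tag{2}$$

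Let $P_I$ be the spectral projection of $H$ on an interval $I$. In infinite volume, define $\nu(I)=\mathbb E\,{\rm tr}\,(P_I)_{00}$ and $n(E)=\nu([-E,E])$. Wegner's bound $\nu(I)\le2|I|/W$ [11] shows that $\nu$ has a density $\varrho$, the MDOS.

**Theorem.** There are positive constants $c,C,W_0,E_0$, depending only on $t$, with the following properties. Put $\Gamma=e^{-c/W^2}$.

(i) For every $W>0$ and every interval $I\subset[-W/8,W/8]$,
$$\nu(I)/|I|\ \ge\ (CW)^{-1}e^{-C/W^2}.$$

(ii) For $W\le W_0$ and every interval $I\subset[-\Gamma,\Gamma]$,
$$e^{-C/W^2}\ \le\ \nu(I)/|I|\ \le\ e^{-c/(7W^2)}.$$

(iii) For $W\le W_0$ and $\Gamma\le E\le E_0$,
$$\left|\frac{2\pi t\,n(E)}{E^2}-1\right|\le C\left(E+W\sqrt{\ln\frac1{EW}}\right).$$

The intervals may be arbitrarily short, so (i) and (ii) bound $\varrho(0)$ with no broadening. Below, $\lesssim$ hides constants independent of $W$, of the scale and of the system size.

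*Disorder*: The energy $\ell^{-2}$ corresponds to a transverse length $\ell$ and a longitudinal length $\ell^2$. On the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^3$ we therefore use the distance $d(x,y)=d(x-y)$, with
$$d(x)=\max(|x_1|,|x_2|,|x_3|^{1/2}).$$
For $s=1,2,4,\dots$, an *$s$-cell* is a box of the dyadic grid with sides $s\times s\times s^2$. Space has dimension four in this distance and the clean propagator decays as $d^{-2}$. Its square has a logarithmic sum, which is why disorder is marginal.

The main tool is a norm that respects this scaling without generating extra logarithms. Let $A_{xy}$ be a kernel of $2\times2$ matrices. For $r=1,2,4,\dots$, let $A^r$ be its part with $r/2\le d(x,y)<r$, where $A^1$ is the diagonal. For a dyadic scale $\ell$, put
$$\hat r=\min(r,\ell),\qquad \theta(z)=(1+z)^{-10},\qquad \omega(2^n)=2^{-n/2}(1+n)^{-2}.$$
Define $[\![A]\!]=[\![A]\!]_\ell$ as the smallest number such that

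$$\|A^r\|_{4,X\times Y}:=\Big(\sum_{x\in X,\,y\in Y}|A^r_{xy}|^4\Big)^{1/4}\le[\![A]\!]\;\omega(\hat r/s)\,\omega(\hat r/s')\,\theta(r/\ell) \tag{3}$$

for all $r$, all $s$-cells $X$ and all $s'$-cells $Y$ with $s,s'\le\hat r$.

We suppress the modes below $\ell^{-2}$ by a regulator, in the manner of Wetterich [12]. Fix a smooth $0\le\varphi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\eta=1/L$, set

$$R=\ell^{-2}\varphi(\ell^2\varepsilon_\mu(k))+\eta,\qquad G=(H_{\mathbb T}-iR)^{-1},\qquad G^{\rm c}=(H_\mu-iR)^{-1}. \tag{4}$$

**Proposition.** There are constants $\ell_0,\delta_0,K$ with the following property. Let $\ell\ge\ell_0$ be dyadic, let $L$ be the smallest power of $4$ not below $(\ell/W)^{10}$, and suppose
$$\delta:=W\sqrt{\ln L}\le\delta_0 .$$
Then there is a nonrandom $\mu=O(W^2)$ such that $[\![G^{\rm c}]\!]\lesssim1$ and, with probability at least $1-L^{-100}$,
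$$[\![G-G^{\rm c}]\!]\le K\delta .$$

Thus up to $\ell=e^{{\rm const}/W^2}$ the dirty system stays close to a clean one whose nodes have moved along the axis. The Proposition and Lemmas 1–4 are proved in the Supplementary Materials. We will twice use the resolvent identity

$$G_B-G^{\rm c}_B=(1+G^{\rm c}_BB)\,(G-G^{\rm c})\,(1+BG_B), \tag{5}$$

where $G_B=(G^{-1}-B)^{-1}$ and $G_B^{\rm c}=((G^{\rm c})^{-1}-B)^{-1}$.

*Instability*: We first prove (i). Shifting the potential in a box to force level crossings goes back to Wegner and to Hislop and Müller [11,13]. We choose the box using a trial state, in the spirit of rare-region arguments [3].

Take a smooth bump $b$, a fixed spinor $\zeta$, and
$$\psi(x)=e^{i\pi x_3/2}\,b(x_1/\lambda)\,b(x_2/\lambda)\,b(x_3/\lambda^2)\,\zeta .$$
Since $|H_0(k)|\lesssim|k_\perp|^2+|k_3-\frac\pi2|$, we have $\|H_0\psi\|\lesssim\lambda^{-2}\|\psi\|$. We can therefore choose $\lambda$ so that $\|H_0\psi\|\le\frac W8\|\psi\|$, with $\psi$ and $H_0\psi$ supported in a box $Z$ of $|Z|\lesssim1+W^{-2}$ sites. Let $\Pi$ project on $Z$.

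Work on a large torus. Let $H'$ be any realization with $|V_x|\le\frac18$ in $Z$, and let $|E|\le W/8$ lie outside its spectrum. The vector $f=(H'-E)\psi$ is supported in $Z$, and $\|f\|\le s_0\|\psi\|$ with $s_0=3W/8$. The Hermitian matrix $\Pi(H'-E)^{-1}\Pi$ maps $f$ to $\psi$, so it has an eigenvalue $\gamma$ with $|\gamma|\ge1/s_0$. Hence $E$ is an eigenvalue of $H'+s\Pi$ at $s=-1/\gamma\in[-s_0,s_0]$. This holds whatever the potential outside $Z$.

The analytic eigenvalue branches $E_m(s)$ of $H'+s\Pi$ have slopes $\langle m|\Pi|m\rangle\ge0$. Therefore
$$\int_{-s_0}^{s_0}ds\;{\rm Tr}\,\Pi P_I(H'+s\Pi)=\sum_m\big|I\cap E_m([-s_0,s_0])\big|\ge|I| .$$
For each such $s$, the cube $\frac sW+[-\frac18,\frac18]^Z$ lies in the support of $V|_Z$ and has probability $4^{-|Z|}$. Restrict the disorder average to this cube and then average over $s$. This gives
$$\mathbb E\,{\rm Tr}\,\Pi P_I\ge4^{-|Z|}\,|I|/W .$$
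Dividing by $|Z|$ and taking the infinite-volume limit proves (i), and with it the lower bound in (ii).

*Ballistic regime*: To prove (iii), choose $\ell$ with $\ell^{-2}\le E<4\ell^{-2}$. Then $\delta\lesssim W\sqrt{\ln(1/EW)}$. The Proposition applies for all $\Gamma\le E\le E_0$ if $c$, $W_0$ and $E_0$ are small.

On its good event, Lemma 1(d) gives the operator-norm bound $\|G-G^{\rm c}\|\lesssim\delta/E$. Apply Eq. (5) with $B=i(E-R)$, whose norm is $O(E)$:
$$\|(H_{\mathbb T}-iE)^{-1}-(H_\mu-iE)^{-1}\|\lesssim\delta/E .$$
The singular values of these resolvents are $(E_m^2+E^2)^{-1/2}$, where $E_m$ are the respective eigenvalues. By Weyl's inequality, the number of eigenvalues of $H_{\mathbb T}$ in $[-E,E]$ lies between the clean numbers at the energies $(1\pm C\delta)E$.

Changing boundary conditions has rank $O(L^2)$, so mean counts per site on the torus differ from their infinite-volume values by $O(1/L)$. The bad event contributes $O(L^{-100})$. Both errors are $\lesssim\delta E^2$. Equation (2) and $\mu=O(W^2)$ now give (iii).

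*Density of states at the node*: The upper bound in (ii) concerns intervals much shorter than $\ell^{-2}$, which the last argument cannot resolve. Lemma 4 supplies the missing input. For a nonrandom vector $f$ supported on $N$ sites,

$$\mathbb E\|P_If\|^2\lesssim\frac{|I|}W\,N^{5/3}\|f\|_\infty^2 . \tag{6}$$

Identify $\mathbb T$ with a box centered at the origin of $\mathbb Z^3$, carrying the same potential as $H$. Let $\mathcal G$ be the set of configurations that can be brought into the good event of the Proposition by changing $V_0$ alone. This event is independent of $V_0$. Averaging over $V_0$ with Eq. (18) shows that its complement contributes at most $2L^{-100}|I|/W$ to $\nu(I)$.

Let $R'=R-\eta$ and $|E|\le c_1\ell^{-2}$, with $c_1$ small. On $\mathcal G$, the operator $H_{\mathbb T}-E-iR'$ differs from a good $G^{-1}$ by a site-diagonal term. That term has norm $\lesssim W+c_1+\eta\ell^2$ in the sense of Lemma 1(a). A Neumann series then gives
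$$[\![(H_{\mathbb T}-E-iR')^{-1}]\!]\lesssim1 .$$

Write $|y\rangle$ for a basis vector, suppressing its spin label, and let $\psi=(H_{\mathbb T}-E-iR')^{-1}|0\rangle$. Equation (3) with $s'=1$ and Hölder's inequality give, for every $\ell$-cell $Z$,

$$|\psi(y)|\lesssim\theta(d(y)/\ell),\qquad\|\psi\|_{2,Z}\lesssim\ell^{1/2}\,\theta(d(Z,0)/\ell). \tag{7}$$

With $\Lambda=\{|x|_\infty\le L/4\}$, the following identity holds on $\mathbb Z^3$:
$$|0\rangle=(H-E)1_\Lambda\psi-i1_\Lambda R'\psi-[H_0,1_\Lambda]\psi .$$
Apply $P_I$, with $I$ centered at $E$, and take the root mean square over $\mathcal G$. We bound the three terms in turn.

- The first is $\lesssim|I|\,\ell^{1/2}$.
- For the second, Eq. (11) gives $|R'_{xy}|\lesssim\ell^{-6}\theta(d(x,y)/\ell)$. Split the nonrandom vector $1_\Lambda R'|y\rangle$ into $\ell$-cells and use Eq. (6). This yields $\mathbb E\|P_I1_\Lambda R'|y\rangle\|^2\lesssim\ell^{-16/3}|I|/W$. Now apply Cauchy–Schwarz to the sum over $y$ in each cell, and use Eq. (7). The term is $\lesssim\ell^{1/2}\,\ell^2\,\ell^{-8/3}(|I|/W)^{1/2}$.
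- The third involves $O(L^2)$ sites, at which $|\psi|\lesssim(\ell/\sqrt L)^{10}\le L^{-4}$. By Wegner's bound it is $\lesssim L^{-2}(|I|/W)^{1/2}$.

Squaring and letting $|I|\to0$, we obtain

$$\varrho(E)\lesssim W^{-1}\ell^{-1/3}\qquad\text{for almost every }|E|\le c_1\ell^{-2}. \tag{8}$$

Take the largest $\ell$ with $c_1\ell^{-2}\ge\Gamma$. The Proposition applies if $c$ and $W_0$ are small. The right side of Eq. (8) is then $\lesssim\Gamma^{1/6}/W$, so $\varrho\le\Gamma^{1/7}$ for small $W$. This proves (ii). ∎

*Conclusions*: The MDOS of a double-WSM has no disorder threshold, and $\ln\varrho(0)\asymp-W^{-2}$. This establishes the functional form suggested by the Born approximation [2,6]. The fit $e^{-\lambda/W}$ of Ref. [2] cannot hold as $W\to0$.

The theorem also locates the boundary of the ballistic regime. Let $E_*$ be the energy at which $n(E)$ first departs from $E^2/2\pi t$ by a factor of two as $E$ is lowered. For small $c$ and $E_0$, part (iii) gives $E_*\le\Gamma$, while part (ii) gives $E_*\gtrsim e^{-C/W^2}$. Hence $\ln(1/E_*)\asymp W^{-2}$. Correspondingly, the specific heat is of order $T^2$ for $\Gamma\le T\ll1$, and $C_v/T$ is bounded above and below by exponentials in $-1/W^2$ as $T\to0$.

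Two questions remain open. We have not matched the constants in (ii), and we have not shown that the nodal states are diffusive. Our lower bound comes from rare regions of volume $W^{-2}$. These give the same power of $W$ in the exponent as the marginal flow, so a sharp constant will require comparing the two mechanisms.

---

## Supplementary Materials

The Supplementary Materials contain:

1. Estimates for products of kernels.
2. Fluctuations of the regulated Green function.
3. Consequences of lattice symmetry.
4. The renormalization group induction that proves the Proposition.
5. Spectral averaging for the box distribution.

• ***Products of kernels:*** For a site-diagonal operator $u$, let $\|u\|_{\rm loc}=\max_Z\|u\|_{2,Z}$, the maximum being over $\ell$-cells. A *convolution* is a translation-invariant kernel $f(x-y)$, with symbol $f(k)$. For convolutions we also use the norm
$$|f|_\ell=\max_x\frac{\ell^4|f(x)|}{\theta(d(x)/\ell)} .$$
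Since $10>4$, we have $|fg|_\ell\lesssim|f|_\ell|g|_\ell$ and $|f(k)|\lesssim|f|_\ell$. The norms $|\cdot|_\ell$ and $|\cdot|_{2\ell}$ are equivalent. The weight $\omega$ was chosen so that

$$\sum_{a=0}^n\omega(2^a)\,\omega(2^{n-a})\lesssim\omega(2^n),\qquad2^{-m}\lesssim\frac{\omega(2^{n+m})}{\omega(2^n)}\le2^{-m/2}. \tag{9}$$

The factor $(1+n)^{-2}$ in $\omega$ is what keeps a logarithm out of the first inequality.

**Lemma 1.** Let $f$ and $f_\lambda$ be convolutions, and let $\ell\ge2$.

(a) $[\![AuB]\!]\lesssim\|u\|_{\rm loc}[\![A]\!][\![B]\!]$.

(b) The kernel $(\sum_w|A_{xw}|^2|B_{wy}|^2)^{1/2}$ has norm $\lesssim\sqrt{\ln\ell}\;[\![A]\!][\![B]\!]$.

(c) $[\![AfB]\!]+\|{\rm diag}(AfB)\|_{\rm loc}\lesssim\ell^2|f|_\ell[\![A]\!][\![B]\!]$.

(d) $\|A\|\lesssim\ell^2[\![A]\!]$. If $A$ is a convolution, then $|Af|_\ell+|fA|_\ell\lesssim\ell^2|f|_\ell[\![A]\!]$.

(e) $[\![A]\!]_\ell\lesssim[\![A]\!]_\lambda$ for dyadic $\lambda\le\ell$.

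(f) If $|f_\lambda|_\lambda\le\lambda^2$ for all dyadic $\lambda\le\ell$, then $[\![\sum_\lambda f_\lambda]\!]_\ell\lesssim1$.

*Proof.* Normalize the norms on the right to one. Cells that exceed the size allowed in Eq. (3) by a bounded factor are subdivided without comment.

(a) Fix $r,X,Y$ and expand the product as $\sum_{\sigma,\tau}A^\sigma uB^\tau$. By symmetry we may assume $\sigma\le\tau$. The triangle inequality then forces $\tau\asymp m:=\max(\sigma,r)$. By Hölder's inequality, intermediate points in a set $Z$ contribute at most

$$\|A^\sigma\|_{4,X\times Z}\;\|u\|_{2,Z}\;\|B^\tau\|_{4,Z\times Y}. \tag{10}$$

Suppose first that $\sigma\ge s$. The intermediate point lies in $O((\sigma/\hat\sigma)^4)$ cells of size $\hat\sigma$. Their total contribution is
$$\lesssim(\sigma/\hat\sigma)^4\,\theta(\sigma/\ell)\;\omega(\hat\sigma/s)\,\omega(\hat m/\hat\sigma)\,\omega(\hat m/s')\,\theta(r/\ell).$$
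Sum over $s\le\sigma\le\hat r$ by the first inequality in Eq. (9), over $\hat r<\sigma\le\ell$ by the second, and over $\sigma>\ell$ by the decay of $\theta$. Each sum is $\lesssim\omega(\hat r/s)\omega(\hat r/s')\theta(r/\ell)$.

Suppose next that $\sigma<s$. Split $X$ into $\sigma$-cells $X_\alpha$, and let $Z_\alpha$ be the union of $X_\alpha$ and its neighbors. Different $\alpha$ involve disjoint rows, so the bounds (10) add in the fourth power. The $Z_\alpha$ have bounded overlap and lie in $O(1)$ $\ell$-cells, so $\sum_\alpha\|u\|_{2,Z_\alpha}^4\lesssim1$. The contribution is $\lesssim\omega(\hat r/\sigma)\omega(\hat r/s')\theta(r/\ell)$. Summing over $\sigma<s$ replaces $\omega(\hat r/\sigma)$ by $O(\omega(\hat r/s))$.

(b) Cauchy–Schwarz gives the bound (10) with the factor $\|u\|_{2,Z}$ omitted. The case $\sigma\ge s$ is unchanged. For each $\sigma<s$ we use instead
$$\Big(\sum_\alpha\|B^\tau\|^4_{4,Z_\alpha\times Y}\Big)^{1/4}\lesssim\omega(\hat r/s)\,\omega(\hat r/s')\,\theta(r/\ell).$$
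There are at most $\log_2\ell$ such scales. Their contributions add in the square, by the triangle inequality applied to the squared kernel.

(c) For an $\ell$-cell $Z$, put $a_Z(x)=\sum_{w\in Z}|A_{xw}|$. Let $X$ be an $s$-cell with $s\le\ell$. By Hölder's inequality, the contribution of $A^r$ to $\|a_Z\|_{4,X}$ is $\lesssim sr^2$ for $r<s$, and $\lesssim r^3\omega(r/s)$ for $s\le r\le\ell$. These scales occur only if $d(X,Z)<\ell$. Only $O(1)$ scales $r>\ell$ contribute, each comparable to $\ell+d(X,Z)$. Thus
$$\|a_Z\|_{4,X}\lesssim\ell^3\,\omega(\ell/s)\,\theta(d(X,Z)/\ell).$$
The same holds for the column sums $b_{Z'}(y)$ of $B$. Moreover
$$|(AfB)_{xy}|\lesssim\ell^{-4}\sum_{Z,Z'}a_Z(x)\,\theta(d(Z,Z')/\ell)\,b_{Z'}(y).$$
Summing over the cells gives
$$\|AfB\|_{4,X\times Y}\lesssim\ell^2\,\omega(\ell/s)\,\omega(\ell/s')\,\theta(d(X,Y)/\ell).$$
This implies the first claim, because $(AfB)^r$ vanishes on $X\times Y$ unless $r\lesssim\ell+d(X,Y)$. For the diagonal, use $\|a_Zb_{Z'}\|_{2,X}\le\|a_Z\|_{4,X}\|b_{Z'}\|_{4,X}$.

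(d) A block of $A^r$ between two $\hat r$-cells has Hilbert–Schmidt norm at most $\hat r^2\theta(r/\ell)$. Each block row or column has $O((r/\hat r)^4)$ nonzero blocks. Summing over $r$ bounds $\|A\|$.

For a convolution, $(Af)(z)=\sum_wA_{xw}f(w-x+z)$ for every $x$. Bound this in terms of the $a_Z(x)$, and take the fourth-power mean over $x$ in an $\ell$-cell. The estimate in (c) gives $|(Af)(z)|\lesssim\ell^{-2}\theta(d(z)/\ell)$. The product $fA$ is treated in the same way.

(e) Only $r>\lambda$ needs attention. Subdivide $X$ and $Y$ into $\lambda$-cells if they are larger. By Eq. (9), changing the two weights costs at most $C(\hat r/\lambda)^2$. This is outweighed by $\theta(r/\lambda)/\theta(r/\ell)\lesssim(\lambda/\hat r)^{10}$.

(f) At distance of order $r$, the sum is $\lesssim\sum_\lambda\lambda^{-2}\theta(r/\lambda)\lesssim\hat r^{-2}\theta(r/\ell)$. Its block norm is therefore $\lesssim(s/\hat r)(s'/\hat r)\theta(r/\ell)$. ∎

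Call a smooth function a *$\lambda$-symbol* if it is supported where $\varepsilon_\mu\lesssim\lambda^{-2}$ and obeys $|\partial_\perp^a\partial_3^bf|\le C_{ab}\lambda^{a+2b}$. Its support has volume $O(\lambda^{-4})$. Integration by parts, followed by periodization with $L\ge\lambda^2$, gives $|f|_\lambda\lesssim1$.

On this support $|k_\perp|\lesssim1/\lambda$, so $\lambda^2H_\mu$ obeys the same derivative bounds. In particular $\varphi(\ell^2\varepsilon_\mu)$ is an $\ell$-symbol. Decompose
$$G^{\rm c}=\frac{H_\mu+iR}{\varepsilon_\mu^2+R^2}$$
smoothly into shells $\varepsilon_\mu\asymp\lambda^{-2}$ and a core $\varepsilon_\mu\lesssim\ell^{-2}$. Each piece is $\lambda^2$ times a $\lambda$-symbol, with $\lambda=\ell$ for the core. Lemma 1(f) and $\eta\le\ell^{-6}$ give

$$[\![G^{\rm c}]\!]\lesssim1,\qquad|R-\eta|_\ell+|R|_\ell\lesssim\ell^{-2}. \tag{11}$$

These bounds hold uniformly in $|\mu|\le t/2$ and at every scale below the final one.

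• ***Fluctuations:*** Concentration combined with resolvent bounds was used for the Anderson model in Ref. [14]. Here the two are combined at each scale.

Write $V_x=h(g_x)$, where the $g_x$ are independent standard Gaussians and $h+\frac12$ is their distribution function. Then $|h'|\le1$. We use three standard Gaussian facts [15]:

- $\mathbb E|F-\mathbb EF|^4\lesssim\mathbb E|\nabla F|^4$.
- A real function with Lipschitz constant $\xi$ exceeds its median by $z$ with probability at most $e^{-z^2/2\xi^2}$.
- $\mathbb E[FF']-\mathbb EF\,\mathbb EF'=\int_0^1d\tau\,\mathbb E[\nabla F(g)\cdot\nabla F'(g^\tau)]$, where $g^\tau=\tau g+\sqrt{1-\tau^2}\,\tilde g$ and $\tilde g$ is an independent copy of $g$.

**Lemma 2.** Let $G$ and $G'$ be resolvents as in Eq. (4), at scales at most $\ell\le L^{1/10}$, or their adjoints. Suppose that each has norm $[\![\cdot]\!]_\ell\le K_0$ with probability at least $1-L^{-100}$. Then, with constants depending on $K_0$,

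$$\mathbb P\big([\![G]\!]\le K_0,\ [\![G-\mathbb EG]\!]>C\delta\big)\le L^{-101}, \tag{12}$$

$$[\![\,\mathbb E(GfG')-(\mathbb EG)f(\mathbb EG')\,]\!]\lesssim W^2\ell^2|f|_\ell \tag{13}$$

for every nonrandom convolution $f$.

*Proof.* The deterministic bound $\|G\|\le1/\eta$ implies $[\![G]\!]\lesssim L^{12}$. Hence $\mathbb E[\![G]\!]^8\lesssim1$, and likewise for $G'$. The derivative of the resolvent is
$$\partial_{g_w}G_{xy}=-Wh'(g_w)\,G_{xw}G_{wy}.$$

Let $\Phi$ be one of the block norms of $G-\mathbb EG$ in Eq. (3), divided by its weight. The first Gaussian fact and Lemma 1(b) give
$$\mathbb E\,\Phi^4\lesssim W^4(\ln\ell)^2\,\mathbb E[\![G]\!]^8\lesssim\delta^4 .$$
For two configurations in the set $\{[\![G]\!]\le K_0\}$, we have
$$G(V)-G(V')=G(V)\,W(V'-V)\,G(V').$$
By Lemma 1(a), $\Phi$ has Lipschitz constant $O(W)$ on this set, with no logarithm. Extend $\Phi$ from this set to all $g$ with the same Lipschitz constant. By Markov's inequality the extension has median $O(\delta)$. It therefore exceeds $C\delta$ with probability at most $L^{-110}$, if $C$ is large. There are at most $4L^7$ blocks, so Eq. (12) follows.

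By the covariance formula, the kernel in Eq. (13) equals
$$W^2\int_0^1d\tau\;\mathbb E\,[\,G(g)\,u\,G'(g^\tau)\,],\qquad u_w=h'(g_w)\,h'(g^\tau_w)\,[\,G(g)fG'(g^\tau)\,]_{ww}.$$
Apply Lemma 1(c) to $u$, then Lemma 1(a), then the moment bound. ∎

• ***Symmetries:*** Put $M=\mathbb EG$. This is a convolution. It is invertible because $M-M^\dagger=2i\,\mathbb E(GRG^\dagger)$ and $R>0$. Define the exact self-energy by
$$M^{-1}=H_0-iR+\Sigma .$$

The functions $H_0$ and $R$ are even under $k_\perp\to-k_\perp$ and under $k_3\to-k_3$. The law of $V$ is invariant under these reflections, so $M$, $\Sigma$ and the kernels in Eq. (13) with even $f$ are even too. Throughout, "even" refers to both reflections.

A quarter turn about the axis conjugates $H_0$ by $\sigma_3$. Thus $\Sigma$ commutes with $\sigma_3$ on the axis. Complex conjugation combined with $\sigma_2$ sends $G(V)$ to $-G(-V)$. Since $V$ and $-V$ have the same law, we conclude that

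$$\Sigma(0,0,k_3)=ia+b\,\sigma_3,\qquad a,b\ \text{real}. \tag{14}$$

So on average the disorder shifts the node along the axis but does not split it.

Let $k_*=(0,0,\kappa)$ be a node of $H_\mu$ that is also a torus momentum, and let $\chi=\varphi(\ell^2\varepsilon_\mu/4)$. We fix the dyadic number $\ell_0$ so large that, for $\ell\ge\ell_0$, $\chi$ splits into two $\ell$-symbols $\chi^\pm$ supported near $\pm k_*$.

**Lemma 3.** If $F$ is an even convolution and $\lambda\le\ell$, then
$$|\chi\,(F-F(k_*))|_\ell\lesssim(\lambda/\ell)^2|F|_\lambda,\qquad|F(0,0,\kappa)-F(0,0,\kappa')|\lesssim|\kappa-\kappa'|\,\lambda^2|F|_\lambda .$$

*Proof.* We have $\sum_y|F(y)|\,d(y)^2\lesssim\lambda^2|F|_\lambda$, which gives the second bound.

For the first, the part of $F$ with $d(y)>\ell$ has $|\cdot|_\ell$ norm $\lesssim(\lambda/\ell)^6|F|_\lambda$, which suffices. For the remaining part, evenness gives
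$$F(k)-F(k_*)=\sum_yF(y)\,e^{\mp i\kappa y_3}\big[\cos(k_\perp\!\cdot y_\perp)\,e^{-i(k_3\mp\kappa)y_3}-1\big]$$
for either choice of sign. When $d(y)\le\ell$, the product of $\chi^\pm$ and the bracket is $(d(y)/\ell)^2$ times an $\ell$-symbol. Now sum over $y$. ∎

• ***Renormalization group induction:*** Keep $L$, $\eta$ and $\delta$ fixed as in the Proposition. Let $\ell_j=2^j\ell_0$ run up to the final scale. The number of steps is $O(\ln L)$.

We construct torus momenta $k^{(j)}=(0,0,\kappa_j)$, starting from $\kappa_0=\pi/2$, and put $\mu_j=-t\cos\kappa_j$. The objects $R_j,G_j,G_j^{\rm c},M_j,\Sigma_j,\chi_j$ are those defined above with $(\ell_j,\mu_j)$. Let
$$\Omega_j=\{k:\varepsilon_{\mu_j}(k)\le4\ell_j^{-2}\},$$
on which $\chi_j=1$. We prove the following statements by induction.

**(A)** $[\![G_j-G^{\rm c}_j]\!]_{\ell_j}\le K\delta$, except on an event of probability at most $jL^{-101}$.

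**(B)** There are even convolutions $F_0,\dots,F_j$ with $|F_i|_{\ell_i}\le KW^2\ell_i^{-2}$, whose sum $S_j$ equals $\Sigma_j$ on $\Omega_j$.

**(C)** $|\Sigma_j(k^{(j)})-\mu_j\sigma_3|\le KW^2\ell_j^{-2}$.

All implied constants below are independent of $K$, provided $K\delta$ is small. We choose $K$ large first, and then $\delta_0$ small.

*Initial scale.* Since $\ell_0$ is fixed, $\|WV\|_{\rm loc}\lesssim W$. The Neumann series and Lemma 1(a) give $[\![G_0-G^{\rm c}_0]\!]\lesssim W$ for every configuration. The linear term has mean zero, so $[\![M_0-G^{\rm c}_0]\!]\lesssim W^2$.

At this fixed scale the two norms on convolutions are equivalent, and $|H_0-iR_0|_{\ell_0}\lesssim1$. Inverting $M_0$ by a Neumann series gives $|\Sigma_0|_{\ell_0}\lesssim W^2$. Thus (A)–(C) hold with $F_0=\Sigma_0$.

*Moving the node.* Assume (A)–(C) up to $j$, and use norms at the scale $\ell=\ell_{j+1}$. Write $\Sigma_j(k^{(j)})=ia_j+b_j\sigma_3$ as in Eq. (14). Choose the torus momentum $\kappa_{j+1}\in(0,\pi)$ that brings $\mu_{j+1}$ closest to $b_j$. By (C),

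$$|\mu_{j+1}-b_j|\lesssim1/L,\qquad|\mu_{j+1}-\mu_j|+|\kappa_{j+1}-\kappa_j|\lesssim KW^2\ell^{-2}. \tag{15}$$

These increments are summable, so $\mu_{j+1}=O(KW^2)$.

Put $B=i(R_{j+1}-R_j)$. Then $|B|_\ell\lesssim\ell^{-2}$. Since $\varepsilon_\mu$ is $1$-Lipschitz in $\mu$, both $\Omega_{j+1}$ and the support of $B(k)$ lie in $\Omega_j$.

*A preliminary bound.* Let $\hat G=(H_{\mu_j}-iR_{j+1})^{-1}$. Its inverse differs from that of $G^{\rm c}_{j+1}$ by $(\mu_j-\mu_{j+1})\sigma_3$, whose local norm is $\lesssim KW^2$. Hence $[\![\hat G]\!]\lesssim1$.

Equation (5) reads
$$G_{j+1}-\hat G=(1+\hat GB)(G_j-G_j^{\rm c})(1+BG_{j+1}).$$
On the event in (A), Lemma 1(c,e) therefore gives
$$[\![G_{j+1}]\!]\lesssim1+K\delta\,(1+[\![G_{j+1}]\!]).$$
The norm is finite, so the last term can be absorbed. Thus $[\![G_{j+1}]\!]$ and $[\![G_j]\!]$ are at most a constant $K_0$ independent of $K$, and Lemma 2 applies.

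*The self-energy.* Let $e=\chi_j(S_j-\mu_j\sigma_3)$. Apply Lemma 3 to each $F_i$, and use (C) for the value at the node. Every earlier scale contributes $O(KW^2\ell^{-2})$, so

$$|e|_\ell\lesssim K\delta^2\ell^{-2}. \tag{16}$$

Consequently $D:=\chi_j(H_{\mu_j}-iR_j)+e$ satisfies $|D|_\ell\lesssim\ell^{-2}$. It equals $M_j^{-1}$ on $\Omega_j$.

Averaging the identity $G_{j+1}-G_j=G_{j+1}BG_j$ gives

$$M_{j+1}-M_j=M_{j+1}BM_j+\mathcal C,\qquad[\![\mathcal C]\!]\lesssim W^2, \tag{17}$$

where the bound is Eq. (13). Multiply by $M_{j+1}^{-1}$ on the left and by $M_j^{-1}$ on the right. This yields
$$M_{j+1}^{-1}(1+\mathcal CM_j^{-1})=M_j^{-1}-B,\qquad\Sigma_{j+1}-\Sigma_j=-M_{j+1}^{-1}\,\mathcal C\,M_j^{-1}.$$

Put $Q=\chi_j\mathcal CD$. By Lemma 1(d), $|Q|_\ell\lesssim W^2$. Define
$$F_{j+1}=-(D-B)(1+Q)^{-1}Q .$$
This convolution is even and equals $\Sigma_{j+1}-\Sigma_j$ on $\Omega_j$. Its Neumann series gives $|F_{j+1}|_\ell\lesssim W^2\ell^{-2}$. This proves (B) at $j+1$.

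*The value at the node.* The identity $M-M^\dagger=2i\,\mathbb E(GRG^\dagger)$ gives the Ward identity
$$\Sigma^\dagger-\Sigma=2i\,M^{-1}\big[\mathbb E(GRG^\dagger)-MRM^\dagger\big](M^\dagger)^{-1}.$$
Use it at step $j+1$. By Eqs. (11) and (13) and Lemma 1(d), the bracket has operator norm $\lesssim W^2\ell^2$. On $\Omega_j$ we have $M_{j+1}^{-1}=D-B+F_{j+1}=O(\ell^{-2})$. Hence $|a_{j+1}|\lesssim W^2\ell^{-2}$.

For the coefficient of $\sigma_3$, the second bound of Lemma 3 and Eq. (15) give
$$|b_{j+1}-b_j|\lesssim|F_{j+1}(k^{(j+1)})|+|S_j(k^{(j+1)})-S_j(k^{(j)})|\lesssim(1+K^2\delta^2)\,W^2\ell^{-2}.$$
Since $|\mu_{j+1}-b_j|\lesssim1/L\le W^2\ell^{-2}$, this proves (C) at $j+1$.

*The mean Green function.* Subtract the clean resolvent identity from Eq. (17). The increment of $M-G^{\rm c}$ in this step is
$$\big[M_{j+1}BM_j-G^{\rm c}_{j+1}BG^{\rm c}_j\big]+\mathcal C+(\mu_{j+1}-\mu_j)\,G^{\rm c}_{j+1}\sigma_3G^{\rm c}_j .$$
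By Eqs. (15) and (17) and Lemma 1(a), the last two terms have $[\![\cdot]\!]\lesssim KW^2$.

The bracket is supported in $\Omega_j$. There $M_j^{-1}=(G^{\rm c}_j)^{-1}+e$, so
$$M_j-G^{\rm c}_j=\sum_{n\ge1}(-\chi_jG^{\rm c}_je)^n\,\chi_jG^{\rm c}_j\qquad\text{on }\Omega_j .$$
By Eq. (16) and Lemma 1(d), this series has $|\cdot|_\ell$ norm $\lesssim K\delta^2\ell^2$. The same argument applies to $M_{j+1}$, with $e$ replaced by $e+\chi_jF_{j+1}-(\mu_{j+1}-\mu_j)\chi_j\sigma_3$, which also obeys Eq. (16). Thus the bracket has $|\cdot|_\ell$ norm $\lesssim K\delta^2\ell^2$.

Now sum the increments over all steps so far. Lemma 1(f) sums the brackets with no further logarithm. Lemma 1(e) sums the other terms, of which there are $O(\ln L)$. Including the initial scale, we obtain
$$[\![M_{j+1}-G^{\rm c}_{j+1}]\!]\lesssim K\delta^2 .$$

*Closing the induction.* By Eq. (12), $[\![G_{j+1}-M_{j+1}]\!]\le C\delta$ outside an additional event of probability at most $L^{-101}$. For $K$ large and $\delta_0$ small, $C\delta+CK\delta^2\le K\delta$. This proves (A) at $j+1$. At the final scale, (A) together with Eqs. (11) and (15) is the Proposition. ∎

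• ***Spectral averaging:*** We use the standard inequality [16]

$$\int_{\mathbb R}ds\;\|P_I(H'+s\Pi)f\|^2\le|I|\,\|f\|^2, \tag{18}$$

valid for a self-adjoint $H'$, an orthogonal projection $\Pi$ and a vector $f=\Pi f$. Applied one site at a time, it would give $N^2$ in Eq. (6), which is not enough. To do better we shift many sites together. The edges of the box distribution need separate treatment.

**Lemma 4.** Equation (6) holds.

*Proof.* Assume $\|f\|_\infty=1$ and, enlarging the support if necessary, $N\ge8$. Put $\gamma=N^{-1/3}$. On $[-\frac12,\frac12]$ define $w(v)=1$ for $|v|\le\frac12-\gamma$, and
$$w(v)=\sin^2\frac{\pi(\frac12-|v|)}{2\gamma}$$
otherwise. Then $\int(1-w)=\gamma$ and $\int w'^2/w\lesssim1/\gamma$.

Independently mark each of the $N$ sites *inner* with probability $w(V_x)$, and *outer* otherwise. Given the marks, the potentials remain independent. Their densities are $w/(1-\gamma)$ at inner sites and $(1-w)/\gamma$ at outer sites. Split $f=f_{\rm in}+f_{\rm out}$ accordingly.

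The number $m$ of outer sites is binomial with parameters $(N,\gamma)$, and their densities are at most $1/\gamma$. Cauchy–Schwarz and single-site averaging give
$$\mathbb E\|P_If_{\rm out}\|^2\le\frac{|I|}{W\gamma}\,\mathbb E\,m^2\le\frac{|I|}W(\gamma N^2+N).$$

For $f_{\rm in}$, condition on the marks and on all non-inner potentials. Integrate first along lines on which all inner potentials shift by the same amount. On each line their joint density is at most half its total variation. Equation (18) then gives, conditionally,
$$\mathbb E\|P_If_{\rm in}\|^2\le\frac{|I|}{2W}\,N\;\mathbb E\Big|\sum_{x\ \rm inner}\frac{w'(V_x)}{w(V_x)}\Big|\lesssim\frac{|I|}W\,N\sqrt{N/\gamma}.$$
The last step holds because the summands are independent, have mean zero, and have variance $O(1/\gamma)$. With $\gamma=N^{-1/3}$, both contributions are $\lesssim N^{5/3}|I|/W$. ∎
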